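\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ma}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}

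\begin{document}

\title[Invariant measures for the randomly forced 2D compressible NSE]{Invariant measures for the randomly forced two-dimensional compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-dimensional barotropic fluid with bulk viscosity $\rho^\beta$ and pressure $\rho^\gamma$, driven by an Ornstein-Uhlenbeck force and by Poisson kicks. For all $\beta,\gamma>1$, with no restriction on the size of the noise or on the Mach number, we show that the equations generate a Markov semigroup with an invariant measure. Under every invariant measure the supremum of the density has moments of all orders. The proof carries the non-Feller Krylov-Bogoliubov scheme of Coti Zelati, Glatt-Holtz and Trivisa to a setting where no derivative of the density is controlled and vacuum cannot be excluded.
\end{abstract}

\maketitle

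\section{Introduction}
This article concerns the statistically steady states of a randomly stirred compressible fluid in two space dimensions. The density $\rho$ and the velocity $u$ obey
\begin{align}
&\rho_t+\Div(\rho u)=0,\label{eq:1}\\
&\dd(\rho u)+\left[\Div(\rho u\otimes u)+\nabla P\right]\dd t=\left[\mu\Delta u+\nabla((\mu+\lambda)\Div u)\right]\dd t+\rho\,(f\,\dd t+\dd J),\label{eq:2}
\end{align}
with the constitutive laws of Vaigant and Kazhikhov \cite{VK},
\[
P=A^2\rho^\gamma,\qquad \lambda=\lambda_0\rho^\beta,\qquad \mu,A,\lambda_0>0,\qquad \beta,\gamma>1.
\]
The fluid fills the square $(0,1/2)^2$, with the slip conditions $u\cdot n=0$ and $\curl u=0$ on the walls. As usual, we impose them by reflection. Thus we work on $\mathbb{T}^2=\mathbb{R}^2/\mathbb{Z}^2$ with \emph{symmetric} fields: $\rho$ is even in both variables, while $u_i$ is odd in $x_i$ and even in the other variable. The total mass is one.

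Let $\HH$ be the space of symmetric vector fields in $H^3$. The force $f$ is the Ornstein-Uhlenbeck process
\[
\dd f=-\alpha(f-f_*)\,\dd t+\dd W,\qquad \alpha>0,\quad f_*\in\HH,
\]
where $W$ is an $\HH$-valued Wiener process with any trace class covariance. The process $J(t)=\sum_{t_k\le t}\xi_k$ is a compound Poisson process in $\HH$, independent of $W$, whose jumps have moments of all orders. At time $t_k$ the velocity changes from $u$ to $u+\xi_k$. Either of $W$ and $J$ may vanish.

The state of the fluid is the pair $U=(\rho,m)$ of density and momentum, and it ranges over
\[
\XX=\left\{(\rho,\rho u):\ 0\le\rho\in L^\infty,\ \int\rho=1,\ u\in H^1,\ \rho\text{ and }u\text{ symmetric}\right\},
\]
with the $L^2\times L^2$ metric. We put
\[
[U]=\min\{\|\nabla u\|_2: m=\rho u\},\qquad \XX_M=\{U\in\XX:\ \|\rho\|_\infty\le M,\ [U]\le M\}.
\]
Each $\XX_M$ is closed, but their union $\XX$ is not complete. The pair $(U,f)$ lives in $\ZZ=\XX\times\HH$. We prove the following.

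\begin{theorem}\label{thm:main}
For all $\beta,\gamma>1$, system \eqref{eq:1}-\eqref{eq:2} generates a Markov semigroup $\{\Ma_t\}_{t\ge0}$ on $\ZZ$ which has an invariant probability measure. In fact, for every initial state the time averages of the laws of the solution are tight, and all their limit points are invariant. Every invariant probability measure $\pi$ satisfies
\begin{equation}\label{eq:moments}
\int_\ZZ\left(\|\rho\|_\infty^r+[U]^2\right)\dd\pi<\infty,\qquad\forall r\in[1,\infty).
\end{equation}
\end{theorem}

The solutions in question are the weak solutions of Theorem \ref{thm:wp}. They form the unique extension of the smooth solutions that is continuous on every $\XX_M$.

In one dimension, an invariant measure was constructed by Coti Zelati, Glatt-Holtz and Trivisa \cite{CGT} for a linear pressure law, and by Donatelli, Pescatore and Spirito \cite{DPS} for capillary fluids. In higher dimensions the available theory deals with weak solutions that are not known to be unique. It provides stationary solutions \cite{BFHM,BFH24} and Markov selections \cite{BFH20}, but neither an invariant measure for a semigroup nor a bound on the density. Global solvability of a two-dimensional stochastic model was studied in \cite{Tor}. We know of no earlier invariant measure for the compressible Navier-Stokes equations in more than one dimension with forcing of arbitrary size.

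The unforced system is much better understood. Large smooth solutions are global if $\beta>3$ \cite{VK}, a condition lowered to $\beta>4/3$ in \cite{HL}, to $\beta>1$ in \cite{FJLL}, and to $\beta=1$ in \cite{FHL,LLY}. Bounds on the density that are uniform in time appear in \cite{Per,HL} and, for all $\beta,\gamma>1$, in \cite{FJLL}. They rely on the total dissipation being finite, which fails when the fluid is stirred.

Our starting point is an idea of \cite{CGT}. The Krylov-Bogoliubov method needs neither completeness nor the Feller property, provided that solutions depend continuously on their data, in a weak metric, on the sublevel sets of a stronger functional. In \cite{CGT} that functional controls $\rho_x$ and $1/\rho$, and its dissipation gives tightness. Here we control neither $\nabla\rho$ nor $1/\rho$ for long times, and three other ingredients take their place.

\medskip
\noindent$\bullet$ \emph{A dissipative estimate with polynomial dependence on the force.} If the density is at most $R$ and the force is at most $R^\eps$, the bound on the density halves within time $R^\beta$. We use the estimates of Hoff \cite{Hoff95}, in the form given to them in \cite{Per,HL}, and the damping argument of Zlotnik \cite{Zlo}. That the effective viscous flux is almost linear in $R$ is the mechanism of \cite{FJLL}. We obtain this bound under forcing and without higher moments of the density.

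\medskip
\noindent$\bullet$ \emph{Continuity for bounded densities.} We compare two solutions in Lagrangian coordinates, following Hoff \cite{Hoff06}, and close the estimate by the method of Yudovich \cite{Yud}. For constant viscosities, uniqueness with bounded density is due to Danchin and Mucha \cite{DM} for linear pressure, and to Pescatore and Violini \cite{PV} in general. The latter also use a time-weighted functional.

\medskip
\noindent$\bullet$ \emph{Compactness from the distant past.} If two nearby particles have different densities, the lighter one must have occupied an enormous volume long ago. Since the total volume is one, such pairs are rare. This is a Lagrangian version of the decay of density oscillations found by Feireisl and Petzeltov\'a \cite{FP}.

\begin{remark}[Two special cases]
If $W=0$ and $f(0)=f_*$, the noise is white in time and the semigroup acts on $\XX$ alone. Kick forces are standard in the incompressible theory \cite{KS}. If $J=0$, we have the Gaussian force used in simulations of turbulence \cite{EP}, with any correlation time $1/\alpha>0$.
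\end{remark}

\subsection*{Extensions and further developments}
We do not cover a Brownian force $\rho\,\dd W$. It\^o's formula would add to the acceleration estimate of Section \ref{sub:acc} a term with the weight $1/\rho$, which we cannot control. That case, the endpoints $\beta=1$ and $\gamma=1$, and the uniqueness of the invariant measure are left open.

\subsection*{Outline of the article}
Section \ref{sec:sol} is deterministic. It contains the dissipative estimate (Section \ref{sub:energy}), finite-time bounds (Section \ref{sub:path}) and the construction of the solution operator (Sections \ref{sub:stab} and \ref{sub:cont}). Theorem \ref{thm:main} is proved in Section \ref{sec:inv}.

\subsection*{Notation and conventions}
Spatial integrals are over $\mathbb{T}^2$, and $\|\cdot\|_r$ is the $L^r$ norm. Constants may depend on $\mu,A,\lambda_0,\beta,\gamma$. We write $\dot g=g_t+u\cdot\nabla g$ and
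\[
d=\Div u,\qquad\omega=\partial_1u_2-\partial_2u_1,\qquad\nu=2\mu+\lambda,\qquad G=\nu d-P,\qquad a=\dot u-f.
\]
With $\nabla^\perp=(-\partial_2,\partial_1)$ and $\theta(\rho)=2\mu\log\rho+\lambda/\beta$, the equations between kicks become
\begin{equation}\label{eq:basic}
\dot\theta=-G-P,\qquad\rho a=\nabla G+\mu\nabla^\perp\omega.
\end{equation}
A symmetric vector field $v$ has mean zero, so $\|v\|_r\le Cr\|\nabla v\|_2$ for $2\le r<\infty$. We apply this to $u$ and $a$, among others.

\section{Existence and stability of solutions}\label{sec:sol}
A \emph{forcing} $F$ consists of a symmetric $f\in C([0,\infty);C^1)$, of times $0<t_1<t_2<\dots$ with no finite accumulation point, and of symmetric kicks $\xi_k\in C^1$. Its size near time $s$ is
\[
|F|_s=\sup_{I_s}\|f\|_{C^1}+\sum_{t_k\in I_s}(1+\|\xi_k\|_{C^1}),\qquad I_s=[s-1,s]\cap[0,\infty).
\]
We write $F^n\to F$ if the kick times agree, $\xi_k^n\to\xi_k$ in $C^1$, and $f^n\to f$ in $C^1$ locally uniformly in time. \emph{Smooth} means $C^\infty$ between kicks, and for states and solutions it includes $\rho>0$. Solutions are right-continuous. By mollification, smooth forcings are dense, and smooth states are dense in each $\XX_M$.

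\begin{theorem}\label{thm:wp}
Smooth states and forcings generate global smooth solutions. The map $(U_0,F)\mapsto U$ has a unique extension to all states in $\XX$ and all forcings such that
\begin{equation}\label{eq:cont}
U_0^n\to U_0\text{ in some }\XX_M,\quad F^n\to F\quad\Longrightarrow\quad U^n(t)\to U(t)\quad\forall t\ge0.
\end{equation}
The extension $U=(\rho,\rho u)$ is weakly continuous between kicks and solves \eqref{eq:1}-\eqref{eq:2} in distributions, with $u\in L^\infty_{loc}([0,\infty);H^1)$. If $U_0\in\XX_M$, then $U(t)\in\XX_{M'}$, where $M'$ depends only on $M$ and $\sup_{s\le t}|F|_s$. Restarting at any time with the shifted forcing gives the same solution.
\end{theorem}

\subsection{Energy estimates}\label{sub:energy}
For a smooth solution, set
\begin{gather*}
K=\frac12\int\rho|u|^2,\qquad D=\int(\nu d^2+\mu\omega^2)\ge\mu\|\nabla u\|_2^2,\qquad Q=\int\rho|a|^2,\\
\Pi=\int\frac{P^2}{\nu},\qquad\Gamma=\|G\|_{H^1}+\|\omega\|_{H^1},\qquad b=1+\|G\|_\infty+\|\omega\|_\infty.
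\end{gather*}
The right notion of energy depends on which of the two exponents is larger. Let
\[
\En=K+\frac1{\gamma-1}\int P,\quad\kappa_0=0\quad\text{if }\gamma\ge\beta,\qquad\qquad
\En=K,\quad\kappa_0=(2\gamma-\beta-1)_+\quad\text{if }\gamma<\beta.
\]
In both cases we can fix $\kappa$ and $\kappa_1$ with
\[
\kappa_0<\kappa<\min\{\beta,\gamma\}-1,\qquad\kappa_1:=\kappa+(\gamma-\beta)_+<\gamma-1.
\]
Let $\BB_R$ be the set of smooth states with
\[
\|\rho\|_\infty\le R,\qquad\En\le R^\kappa,\qquad\log(1+\|\nabla u\|_2)\le R^{1+\kappa}.
\]
There is $R(M)$ such that $\BB_R$ contains the smooth states of $\XX_M$ whenever $R\ge R(M)$. The next two propositions contain all the a priori bounds we need.

\begin{proposition}\label{prop:diss}
There are $\eps>0$ and $R_0\ge2$ with the following property. Let $R\ge R_0$, and consider a smooth solution on $[t_0,t']$ such that $U(t_0)\in\BB_R$ and $|F|_s\le R^\eps$ for all $s\in[t_0,t']$. Then, on this interval,
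\[
\|\rho\|_\infty\le2R,\qquad\log(1+\|\nabla u\|_2)\le R^\beta,\qquad\int_I\|\nabla u\|_2^2\,\dd t\le R^\beta\quad\text{if }|I|\le1.
\]
Moreover, $U(t)\in\BB_{R/2}$ whenever $t_0+R^\beta\le t\le t'$.
\end{proposition}

\begin{proposition}\label{prop:path}
Under the same assumptions, on every subinterval $(s_0,s_1)$ of length at most one and without kicks,
\begin{equation}\label{eq:path}
\int_{s_0}^{s_1}\left[Q+\Gamma^2+(t-s_0)^{1/4}b^2\right]\dd t\le C_R.
\end{equation}
Also $\|d\|_\infty\le C_Rb$ and $\|\nabla u\|_r\le C_R\,rb$ for $2\le r<\infty$. The flow maps of $u$ and their inverses are H\"older continuous and have bounded Jacobians, with exponent and constants depending only on $R$ and on the elapsed time.
\end{proposition}

We first prove Proposition \ref{prop:diss}. The number $\eps\in(0,1/3]$ will be chosen at the end, and $R\ge R_0(\eps)$. By continuity we may assume $\rho\le2R$, as long as we improve this bound. The letter $q$ denotes exponents that depend only on $\beta$ and $\gamma$. We write $X\lesssim Y$ if $X\le CR^{q\eps}Y$, where $C$ may depend on $\eps$ but not on $R$. Differential inequalities hold between kicks.

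\subsubsection{The basic energy}
Since the mass is one, $\|\rho\|_{1/(1-\eps)}\le(2R)^\eps$. Hence
\begin{equation}\label{eq:KD}
K\le CR^\eps D,\qquad\left|\int\rho u\cdot f\right|\le R^\eps\sqrt{2K}\le\frac14D+CR^{3\eps}.
\end{equation}
We claim that some functional $\tilde\En$ with $\En/2\le\tilde\En\le2\En$ satisfies
\begin{equation}\label{eq:modE}
\tilde\En'+\frac14D+C^{-1}R^{-\eps}\tilde\En\lesssim R^{\kappa_0}.
\end{equation}
If $\gamma<\beta$, take $\tilde\En=K$. We have $K'+D=\int Pd+\int\rho u\cdot f$ and $\int Pd\le D/4+\Pi$. Moreover, $P^2/\nu\le CR^{\kappa_0}\rho$, so that $\Pi\le CR^{\kappa_0}$ and \eqref{eq:modE} follows from \eqref{eq:KD}.

If $\gamma\ge\beta$, then $\En'+D=\int\rho u\cdot f$. Let $\chi=\chi(\rho)$ be smooth and nondecreasing, equal to $0$ for $\rho\le2$ and to $1$ for $\rho\ge3$. Its mean $\bar\chi$ is at most $1/2$. The field $v=\nabla\Delta^{-1}(\chi-\bar\chi)$ is bounded in $W^{1,r}$ for every finite $r$. From $\chi_t+\Div(\chi u)=(\chi-\rho\chi')d$ we also get $\|v_t\|_r\le C_r\|\nabla u\|_2$. By \eqref{eq:basic},
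\[
\frac{\dd}{\dd t}\int\rho u\cdot v=\int P(\chi-\bar\chi)-\int\nu d(\chi-\bar\chi)+\int\rho u\cdot(v_t+u\cdot\nabla v)+\int\rho f\cdot v.
\]
The first term on the right is at least $\frac12\int P-C$. Since $\nu\le C(1+P)$, the second is at most $\frac14\int P+C(1+D)$ in absolute value. The last two are bounded by $CR^\eps(1+D)$. As $|\int\rho u\cdot v|\le C\sqrt K\le C\En$, the claim holds with $\tilde\En=\En-\delta R^{-\eps}\int\rho u\cdot v$ and $\delta>0$ small.

A kick increases $\tilde\En$ by at most $R^{-3\eps}\tilde\En+CR^{5\eps}$, and there are at most $R^\eps$ kicks per unit time. For large $R$, the damping in \eqref{eq:modE} dominates this growth. Therefore, if $I$ has length at most one and left endpoint $t$,
\begin{equation}\label{eq:energy}
\En(t)+\int_ID\lesssim R^\kappa\exp\left(-R^{-2\eps}(t-t_0)\right)+R^{\kappa_0}.
\end{equation}
When $\gamma\ge\beta$ we have $\Pi\le CR^{\gamma-\beta}\En$. So in both cases $\Pi\lesssim R^{\kappa_1}$.

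\subsubsection{$H^1$ estimates on the velocity}
Define
\[
B=R^{\kappa_1}+\int\left(\frac{G^2}{\nu}+\mu\omega^2\right),\qquad\text{so that}\qquad D+\Pi\lesssim B\lesssim D+R^{\kappa_1}.
\]
By \eqref{eq:basic}, $\|\nabla G\|_2^2+\mu^2\|\nabla\omega\|_2^2\le2RQ$. The set $\{\rho\le2\}$ has measure at least $1/2$, and $|G|\le C(1+|d|)$ there. Thus the Poincar\'e inequality gives
\begin{equation}\label{eq:Gamma}
\Gamma\le C\big(\sqrt{RQ}+\sqrt D+1\big).
\end{equation}
We test the momentum equation in \eqref{eq:basic} with $\dot u=a+f$ and use
\begin{equation}\label{eq:ids}
\curl\dot u=\dot\omega+\omega d,\qquad\Div\dot u=\dot d+d^2-2\det\nabla u,\qquad\dot G=\nu\dot d-\beta\lambda d^2+\gamma Pd.
\end{equation}
Since $|d|\le(|G|+P)/\nu$, the result is
\[
\frac12B'+Q\le R^\eps\sqrt Q+C\int\omega^2|d|+2\left|\int G\det\nabla u\right|+C\int\frac{|G|(|G|+P)}{\nu}|d|.
\]
Each of the last three terms is $\lesssim\Gamma\sqrt{BD}$. For the first, use $\|\omega\|_4^2\le C\|\omega\|_2\Gamma$. For the second, use $|\int G\det\nabla u|\le C\|\nabla G\|_2\|\nabla u\|_2^2$, see \cite{CLMS}. For the third, the H\"older and Gagliardo-Nirenberg inequalities and $\|G\|_2^2\le CR^\beta B$ give
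\begin{align*}
\|G^2/\sqrt\nu\|_2&\le CB^{(1-\eps)/2}\|G\|_{2(1+\eps)/\eps}^{1+\eps}\le CB^{(1-\eps)/2}\|G\|_2^\eps\,\Gamma\lesssim\sqrt B\,\Gamma,\\
\|GP/\sqrt\nu\|_2&\le\|G\|_{2/\eps}\,\Pi^{(1-\eps)/2}\|P/\sqrt\nu\|_\infty^\eps\lesssim\sqrt B\,\Gamma.
\end{align*}
By \eqref{eq:Gamma} and Young's inequality, we arrive at
\begin{equation}\label{eq:logB}
(\log B)'+\frac QB\lesssim R(1+D).
\end{equation}
A kick increases $\sqrt B$ by at most $R^q$. So the total increase of $\log B$ due to kicks in a unit of time is $\lesssim1$. We have $\log B(t_0)\lesssim R^{1+\kappa}$, and by \eqref{eq:energy} every interval of length one contains a time at which $B\le R^q$. Integrating \eqref{eq:logB} from $t_0$ or from such a time, we find
\begin{equation}\label{eq:H1}
\log B\lesssim R^{1+\kappa},\qquad\int_I\frac QB\lesssim R^{1+\kappa}\quad\text{if }|I|\le1.
\end{equation}
For $t\ge t_0+R^\beta$ the first term on the right of \eqref{eq:energy} is negligible on $[t-1,t]$, and the same argument gives
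\begin{equation}\label{eq:late}
\En(t)\lesssim R^{\kappa_0},\qquad\log B(t)\lesssim R^{1+\kappa_0}.
\end{equation}

\subsubsection{Estimates on the acceleration}\label{sub:acc}
For any scalar $g$,
\[
\partial_t\partial_ig+\Div(u\,\partial_ig)=\partial_i(\dot g+gd)-\partial_k(g\,\partial_iu_k).
\]
Apply $\partial_t+\Div(u\,\cdot)$ to the momentum equation in \eqref{eq:basic} and test with $a$. This yields
\[
\frac12Q'\le-\int\dot G\Div a-\mu\int\dot\omega\curl a+C\int(|G|+|\omega|)|\nabla u||\nabla a|.
\]
By \eqref{eq:ids}, the quantities $\dot G-\nu\Div a$ and $\dot\omega-\curl a$ are bounded pointwise by $R^q(1+|\nabla u|^2)$. Hence $Q'+\mu\|\nabla a\|_2^2\le R^q(1+\|\nabla u\|_4^4)$. Furthermore,
\[
\|\nabla u\|_4^4\le C(\|G\|_4^4+\|\omega\|_4^4+R^{4\gamma})\le R^qB(Q+B),
\]
and $B'\le R^qB^2$ by \eqref{eq:logB}. Thus $Y=Q+B^2$ satisfies
\begin{equation}\label{eq:Y}
Y'+\mu\|\nabla a\|_2^2\le R^qBY.
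\end{equation}
Let $(s,t)$ have length at most one and contain no kick. To handle the initial layer, set
\[
\phi(\tau)=\min\left\{1,\int_s^\tau B\right\},\qquad S=\frac{\|\nabla a\|_2^2}{Y}.
\]
We multiply \eqref{eq:Y} by $\phi/Y$ and integrate. Since $0\le\log Y\le2\log B+Q/B^2$, the bounds \eqref{eq:energy} and \eqref{eq:H1} give
\begin{equation}\label{eq:S}
\mu\int_s^t\phi S\le R^q\int_s^tB+\int_s^tB\log Y\le R^q.
\end{equation}

\subsubsection{The effective viscous flux}
Let $g$ be $G$ or $\omega$, and let $g_k$, $k\ge0$, be its Littlewood-Paley blocks. Bernstein's inequality gives
\begin{equation}\label{eq:LP}
\|g_k\|_\infty\le C\Gamma,\qquad\|g_k\|_\infty\le R^q2^k\sqrt B,\qquad\|g_k\|_\infty\le R^qk2^{-k}\|\nabla a\|_2\quad(k\ge1).
\end{equation}
For the last bound, recall that $\Delta G=\Div(\rho a)$ and $\mu\Delta\omega=\curl(\rho a)$, and use $\|\rho a\|_{k+1}\le CRk\|\nabla a\|_2$. Let $k_0=\lfloor\log_2\sqrt B\rfloor$, so that $k_0\le R^q$ by \eqref{eq:H1}. Then
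\[
\|g_k\|_\infty\le R^q2^{k-k_0}B\quad(k\le k_0),\qquad\|g_k\|_\infty\le R^q(k-k_0)2^{k_0-k}\frac{\|\nabla a\|_2}{\sqrt B}\quad(k>k_0).
\]
We raise these bounds to the power $\eps$, multiply by the first bound in \eqref{eq:LP} raised to the power $1-\eps$, and sum:
\[
\|g\|_\infty\lesssim\Gamma^{1-\eps}B^\eps+\Gamma^{1-\eps}\left(\|\nabla a\|_2^2/B\right)^{\eps/2}.
\]
Put $\Theta=RB+Q/B$. Then $\Gamma\lesssim\sqrt{RB\Theta}\le\Theta$ and $\|\nabla a\|_2^2/B\le S\Theta$, so
\[
\|g\|_\infty\lesssim\Theta+\big(RB\phi^{-\eps/(1-\eps)}\big)^{(1-\eps)/2}\,\Theta^{1/2}\,(\phi S)^{\eps/2}\lesssim RB\phi^{-1/2}+\frac QB+R^{-q}\phi S.
\]
In the last step we used Young's inequality, with $q$ the exponent on the right of \eqref{eq:S}. The definition of $\phi$ gives $\int_s^tB\phi^{-1/2}\le2+\int_s^tB$. Hence \eqref{eq:energy}, \eqref{eq:H1} and \eqref{eq:S} imply
\begin{equation}\label{eq:flux}
\int_s^t\|G\|_\infty\lesssim R^{1+\kappa}+R^{1+\kappa_1}(t-s).
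\end{equation}
An arbitrary interval splits into $\lesssim1+t-s$ pieces of the kind just treated. Since $\kappa\le\kappa_1$, the bound \eqref{eq:flux} holds for all $s<t$ in $[t_0,t']$.

\subsubsection{The density}
We now fix $\eps$ so small that the finitely many losses $q\eps$ above are less than each of $\kappa-\kappa_0$, $\beta-1-\kappa$ and $\gamma-1-\kappa_1$. As $R\to\infty$, \eqref{eq:flux} then reads $\int_s^t\|G\|_\infty\le o(R^\beta)+o(R^\gamma)(t-s)$.

Follow a particle up to time $t$. Let $s\le t$ be the last time at which its density is at most $R/4$, with $s=t_0$ if there is none. For large $R$, the first equation in \eqref{eq:basic} gives
\[
\theta(\rho(t))\le\theta(\rho(s))+o(R^\beta)-\tfrac12P(R/4)(t-s).
\]
Either $\rho(s)\le R/4$, or $s=t_0$ and $\rho(s)\le R$. Since $\theta(\rho)\sim\lambda_0\rho^\beta/\beta$ for large $\rho$, we obtain $\rho(t)\le3R/2$, which closes the continuity argument. We also obtain $\rho(t)\le R/2$ if $t-t_0\ge R^\beta$. The other assertions of Proposition \ref{prop:diss} follow from \eqref{eq:energy}, \eqref{eq:H1} and \eqref{eq:late}. \qed

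\subsection{Pathwise estimates}\label{sub:path}
We turn to Proposition \ref{prop:path}, and now allow constants to depend on $R$. By \eqref{eq:H1} and \eqref{eq:Gamma}, $B$ is bounded and $\int(Y+\Gamma^2)\le C$. Multiplying \eqref{eq:Y} by $t-s_0$, we get $\int(t-s_0)\|\nabla a\|_2^2\le C$. The first and third bounds in \eqref{eq:LP} give
\[
b\le1+C\Gamma+C\Gamma^{3/4}\|\nabla a\|_2^{1/4},
\]
and \eqref{eq:path} follows by H\"older's inequality. Next, $d=(G+P)/\nu$ is bounded by $Cb$, so $\|\nabla u\|_r\le Crb$ by the Calder\'on-Zygmund inequality. Morrey's inequality with $r$ of order $\log(1/|x-y|)$ then gives
\[
|u(x)-u(y)|\le Cb\,|x-y|\log(\e/|x-y|),\qquad|x-y|\le1.
\]
Since $b$ is integrable in time, the statements on the flow follow. \qed

\medskip
We can now show that smooth solutions are global. We use the classical local theory \cite{Sol,Val}; see also \cite{VK,HL} for the present viscosity. It gives a unique local smooth solution, which continues as long as $\|\rho\|_{W^{1,4}}+\|1/\rho\|_\infty+\|u\|_{H^2}+\int\|\nabla u\|_\infty\dd t$ is bounded. Uniqueness preserves the symmetry.

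On a finite interval of existence, both propositions apply with $R$ large. In particular $\rho$ is bounded below, since $d\in L^1_tL^\infty$. As the data are smooth, \eqref{eq:Y} shows that $Y$ is bounded and $\|\nabla a\|_2\in L^2_t$, and so $b\le C(1+\|\nabla a\|_2)$. Elliptic estimates, the Beale-Kato-Majda inequality and \eqref{eq:1} give
\begin{gather*}
\|\nabla^2u\|_4\le C(\|\nabla a\|_2+b\|\nabla\rho\|_4),\qquad\|\nabla u\|_\infty\le Cb\log(\e+\|\nabla^2u\|_4),\\
\frac{\dd}{\dd t}\|\nabla\rho\|_4\le C\|\nabla u\|_\infty\|\nabla\rho\|_4+C\|\nabla^2u\|_4.
\end{gather*}
Gronwall's lemma for $\log(\e+\|\nabla\rho\|_4)$ bounds $\|\nabla\rho\|_4$ and $\int\|\nabla u\|_\infty$. Finally, $\|\nabla^2u\|_2\le C\sqrt Q+C(1+\|G\|_4)\|\nabla\rho\|_4$ is bounded, and the solution continues.

\subsection{Stability of smooth solutions}\label{sub:stab}
Let $(\rho_i,u_i)$, $i=1,2$, be smooth solutions on $[0,T]$ without kicks, with forces $f_i$ and flows $X_i$. Set $\Phi=X_2\circ X_1^{-1}$ and
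\[
\delta=\|\rho_1(0)-\rho_2(0)\|_1^{1/2}+\int\rho_1(0)|u_1(0)-u_2(0)|^2+\sup_{[0,T]}\|f_1-f_2\|_\infty^2.
\]

\begin{lemma}\label{lem:stab}
Suppose that both initial states lie in $\XX_M$ and that $\|f_i\|_{C^1}\le M$. There are $T_M\in(0,1]$ and $C$, depending only on $M$, such that for $t\le\min\{T,T_M\}$,
\[
\|\rho_2\circ\Phi-\rho_1\|_2+\|m_2\circ\Phi-m_1\|_1+\|\Phi-\id\|_2\le C\delta^{1/4}.
\]
\end{lemma}

\begin{proof}
A tilde denotes a quantity of the second solution composed with $\Phi$. Let
\[
D_t=\partial_t+u_1\cdot\nabla,\qquad z=\tilde u-u_1,\qquad N=\nabla\Phi-I,\qquad L_i=\nabla u_i,\qquad V=1+|L_1|+|\tilde L|.
\]
The fields $z$ and $\Phi-\id$ are symmetric, and
\begin{equation}\label{eq:zN}
D_tz=\tilde a-a_1+\tilde f-f_1,\qquad D_tN=\nabla z-NL_1,\qquad\nabla z=\tilde L-L_1+\tilde LN.
\end{equation}
By Proposition \ref{prop:path}, the Jacobians of $X_1$ and $\Phi$ are bounded above and below. If $b$ now denotes a large multiple of $b_1+b_2$, then
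\[
\int\e^{V/b}\le C,\qquad\int_0^{\min\{T,1\}}\left(t^{1/4}b^2+w\right)\dd t\le C,\qquad\text{where }w=Q_1+Q_2+\|V\|_4^2.
\]

\emph{The relative deformation.} By \eqref{eq:zN}, $|D_tN|\le V(1+|N|)$. Thus $|N|\circ X_1\le\e^h-1$ with $h=\int_0^tV\circ X_1$. Let $\ell=\int_0^tb\le Ct^{3/8}$. Jensen's inequality in time gives $\int\e^{h/\ell}\le C$. We take $T_M$ so small that $\ell\le1/8$. Then $(\e^h-1)^4\le C\ell^4\e^{h/\ell}$, whence $\|N\|_4\le Ct^{3/8}$. For $p\ge1$ we split the torus according to whether $V\le8pb$, and obtain
\begin{equation}\label{eq:Yud}
\|VN\|_2\le8pb\|N\|_2+Cb\,t^{3/8}\e^{-p}.
\end{equation}

\emph{The densities.} The function $\varrho=\tilde\rho\det\nabla\Phi$ solves the continuity equation with velocity $u_1$ and datum $\rho_2(0)$. Hence $\|\varrho-\rho_1\|_1\le\delta^2$, and $\|\varrho-\rho_1\|_r\le C\delta^{2/r}$. Since $\det\nabla\Phi$ is bounded, $|\det\nabla\Phi-1|\le C|N|$. Therefore
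\begin{equation}\label{eq:drho}
|\tilde\rho-\rho_1|\le C|N|+|\varrho-\rho_1|.
\end{equation}
The function $\underline\rho=\min\{\rho_1,\varrho\}$ solves the same continuity equation.

\emph{The relative energy.} Let $E=\int\underline\rho|z|^2$, so that $E'=2\int\underline\rho\,z\cdot D_tz$. We have $\rho_ia_i=\Div T_i$, where $T_i=\mu L_i+((\mu+\lambda_i)d_i-P_i)I$. The Piola identity gives
\[
\int(\varrho\tilde a-\rho_1a_1)\cdot z=-\int(\tilde T\cof\nabla\Phi-T_1):\nabla z.
\]
In two dimensions $|\cof\nabla\Phi-I|=|N|$. Also, $\lambda$ and $P$ are Lipschitz on bounded sets. So \eqref{eq:zN} and \eqref{eq:drho} imply
\[
\left|\tilde T\cof\nabla\Phi-T_1-\mu\nabla z-(\mu+\lambda_1)(\Div z)I\right|\le CV(|N|+|\varrho-\rho_1|).
\]
To replace $\varrho$ by $\underline\rho$, note that $\varrho-\underline\rho\le\sqrt\varrho\,|\varrho-\rho_1|^{1/2}$ and $\int\varrho|\tilde a|^2=Q_2$. Thus
\[
\int(\varrho-\underline\rho)|\tilde a||z|\le\sqrt{Q_2}\,\|\varrho-\rho_1\|_2^{1/2}\|z\|_4\le C\sqrt{\delta Q_2}\,\|\nabla z\|_2.
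\]
The term $(\rho_1-\underline\rho)a_1$ is handled in the same way. Lastly, $\|\tilde f-f_1\|_2\le C\|N\|_2+\sqrt\delta$. Collecting these bounds, and using \eqref{eq:zN} once more, we find
\[
E'+\mu\|\nabla z\|_2^2\le C\|VN\|_2^2+C\delta w,\qquad\frac{\dd}{\dd t}\|N\|_2^2\le C\|N\|_2\left(\|\nabla z\|_2+\|VN\|_2\right).
\]

\emph{Conclusion.} Set $\Psi=E+pt^{-1/2}\|N\|_2^2$. Then $\Psi(0^+)=E(0)\le\delta$. By Young's inequality and \eqref{eq:Yud},
\begin{align*}
\Psi'&\le C\|VN\|_2^2+Cp^2t^{-1}\|N\|_2^2+C\delta w\\
&\le Cp\,(t^{1/2}b^2+t^{-1/2})\Psi+Ct^{3/4}b^2\e^{-2p}+C\delta w.
\end{align*}
The time integral of $t^{1/2}b^2+t^{-1/2}$ is at most $CT_M^{1/4}$. After decreasing $T_M$, Gronwall's lemma gives $\Psi\le C\e^p(\delta+\e^{-2p})$ for every $p\ge1$. We may assume $\delta\le\e^{-2}$, since the quantities in the lemma are bounded. Optimizing in $p$, we get $E+\|N\|_2^2\le C\delta^{1/2}$. The lemma follows from \eqref{eq:drho}, the Poincar\'e inequality, and
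\[
|\tilde m-m_1|\le|\tilde\rho-\rho_1||\tilde u|+\underline\rho|z|+|\varrho-\rho_1||z|.\qedhere
\]
\end{proof}

\subsection{Continuous dependence on the data}\label{sub:cont}
\begin{proof}[Proof of Theorem \ref{thm:wp}]
Take smooth $U_0^n\to U_0$ in $\XX_M$ and smooth $F^n\to F$. On a bounded time interval, Proposition \ref{prop:diss} keeps all the $U^n(t)$ in one set $\XX_{M'}$. We claim that $U^n(t)$ is a Cauchy sequence. Kicks preserve this property, so by iteration it suffices to treat an interval without kicks on which Lemma \ref{lem:stab} applies.

For two members of the sequence, the quantity $\delta$ tends to zero, because
\[
\int\rho_1|u_1-u_2|^2\le\left(\|m_1-m_2\|_2+\|\rho_1-\rho_2\|_4\|u_2\|_4\right)\|u_1-u_2\|_2.
\]
Fix $t$. By the lemma and the bounds on the Jacobians, $U^n\circ X_n$ converges in $L^1$ to some $g$. The maps $X_n^{-1}$ are uniformly H\"older, and $X_n^{-1}=X_k^{-1}\circ\Phi$ for $\Phi=X_k\circ X_n^{-1}$. So the lemma also shows that they are Cauchy in measure. For any continuous $g'$ it follows that
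\[
\limsup_{n,k\to\infty}\|U^n-U^k\|_1\le C\|g-g'\|_1+\limsup_{n,k\to\infty}\|g'\circ X_n^{-1}-g'\circ X_k^{-1}\|_1=C\|g-g'\|_1.
\]
Thus $U^n(t)$ is Cauchy in $L^1$. It is bounded in $L^4$, so it is Cauchy in $L^2$.

Interlacing two approximating sequences shows that the limit $U(t)$ depends only on $(U_0,F)$. A diagonal argument gives \eqref{eq:cont}, and the extension is unique by density. The restart property follows from \eqref{eq:cont}. Along a subsequence, $u^n$ converges weakly-$*$ to some $u$ in $L^\infty_{loc}H^1$. Together with the strong convergence of $\rho^n$ and $m^n$, this gives $m=\rho u$ and allows us to pass to the limit in every term of \eqref{eq:1}-\eqref{eq:2}. Between kicks, $\partial_tU^n$ is bounded in $H^{-1}$, which gives weak continuity.
\end{proof}

\section{Invariant measures}\label{sec:inv}

\subsection{The Markovian framework}
Since $\HH\subset C^1$, almost every path of $(f,J)$ is a forcing, and Theorem \ref{thm:wp} defines $U(t)$ pathwise. In the absence of kicks, $U(t)$ is continuous in $(U_0,f)$ on each $\XX_M$ and weakly continuous in $t$, hence jointly Borel. Composing such maps with the kicks, we see that $U(t)$ is jointly measurable in time, data and noise, and that it is adapted. By the restart property and the independence of the increments of $(W,J)$, the formula
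\[
\Ma_t\varphi(U_0,f_0)=\E\,\varphi(U(t),f(t))
\]
defines a Markov semigroup on the bounded Borel functions on $\ZZ$. We do not know whether it is Feller, because \eqref{eq:cont} requires the data to stay in one set $\XX_M$. We therefore use the analogue of the class introduced in \cite{CGT}.

\begin{definition}
The class $\GG$ consists of the bounded functions on $\ZZ$ whose restriction to $\XX_M\times\HH$ is continuous for every $M$.
\end{definition}

Such functions are Borel, and $C_b(\ZZ)\subset\GG$.

\begin{lemma}\label{lem:G}
For every $t\ge0$ we have $\Ma_t\GG\subset\GG$.
\end{lemma}

\begin{proof}
Let $(U_0^n,f_0^n)\to(U_0,f_0)$ in $\XX_M\times\HH$, and use the same noise for all $n$. Then $f^n(s)-f(s)=\e^{-\alpha s}(f_0^n-f_0)$, so $F^n\to F$. By Theorem \ref{thm:wp}, almost surely $U^n(t)\to U(t)$ inside some $\XX_{M'}$, with $M'$ random but independent of $n$. Hence $\varphi(U^n(t),f^n(t))\to\varphi(U(t),f(t))$ for $\varphi\in\GG$, and we conclude by dominated convergence.
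\end{proof}

\subsection{Asymptotic compactness}
With $\eps$ and $R_0$ as in Proposition \ref{prop:diss}, we measure the past of the forcing by
\[
Z_t=\sup_{0\le s\le t}(1+|F|_s)(1+t-s)^{-\eps/(8\beta)}.
\]
Suppose that $f_0$ is deterministic, or has the stationary Gaussian law. Then every moment of $|F|_s$ is bounded uniformly in $s$. Bounding the supremum by a sum over unit intervals, we get
\begin{equation}\label{eq:Z}
\sup_{t\ge0}\E Z_t^r\le C_r\sum_{k\ge0}(1+k)^{-r\eps/(8\beta)}<\infty\qquad\text{for }r>8\beta/\eps.
\end{equation}
Put
\[
R_Z=\max\{R_0,(4Z)^{2/\eps}\},\qquad t_*(M,Z)=2\max\{R_Z,R(M)\}^{4\beta},\qquad\mathfrak m(\rho,h)=\sup_{|y|\le h}\|\rho(\cdot+y)-\rho\|_1.
\]
The next proposition is deterministic.

\begin{proposition}\label{prop:asym}
Let $U_0\in\XX_M$ and $Z_t\le Z$. If $t\ge t_*(M,Z)$, then
\begin{equation}\label{eq:absorb}
\|\rho(t)\|_\infty\le2R_Z,\qquad[U(t)]\le\exp(R_Z^\beta),\qquad\int_{t-1}^t[U(s)]^2\dd s\le R_Z^\beta.
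\end{equation}
Moreover, for each $\eta\in(0,1)$ there are $h>0$ and $t^*$, depending only on $M,Z,\eta$, such that
\begin{equation}\label{eq:modulus}
\mathfrak m(\rho(t),h)\le8\eta\qquad\text{if }t\ge t^*.
\end{equation}
\end{proposition}

\begin{proof}
The conclusions pass to the limit in \eqref{eq:cont}. We may therefore assume that the solution is smooth, at the price of having only $Z_t\le2Z$. If $R\ge R_Z$, then
\[
|F|_s\le4ZR^{\eps/2}\le R^\eps\qquad\text{for }s\in[t-2R^{4\beta},t]\cap[0,\infty).
\]

\emph{Descent through dyadic levels.} Fix $R\ge R_Z$, suppose that $t\ge2\max\{R,R(M)\}^{4\beta}$, and set $R_{(i)}=2^iR$. Let $k\ge0$ be the largest integer with $2R_{(k)}^{4\beta}\le t$. Then $U_0\in\BB_{R_{(k+1)}}$, and $|F|_s\le R_{(k+1)}^\eps$ on all of $[0,t]$. Since $t-R_{(k)}^{4\beta}\ge R_{(k+1)}^\beta$, Proposition \ref{prop:diss} gives
\[
U\big(t-R_{(i)}^{4\beta}\big)\in\BB_{R_{(i)}}
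\]
for $i=k$. As $R_{(i+1)}^{4\beta}-R_{(i)}^{4\beta}\ge R_{(i+1)}^\beta$, the same proposition gives it in turn for $i=k-1,\dots,0$. Consequently, Propositions \ref{prop:diss} and \ref{prop:path} apply at level $R$ on the window $[t-\tau,t]$, where $\tau=R^{4\beta}$. The choice $R=R_Z$ proves \eqref{eq:absorb}.

\emph{Pairs of particles.} To prove \eqref{eq:modulus} we take $R\ge R_Z$ large, depending on $\eta$, and then $h$ small. Fix $|y|\le h$ and let
\[
\Omega=\{x:\rho(t,x)-\rho(t,x+y)>\eta\}.
\]
Let $x_1(s)$ and $x_2(s)$ be the trajectories that pass through $x$ and $x+y$ at time $t$. Denote by $r_i,G_i,P_i$ the density, flux and pressure along them. We discard two sets of points $x$.

Let $\Omega_1$ be the set where $\int_{t-\tau}^t|G_1-G_2|\,\dd s>\sigma:=\mu\eta/(2R)$. By Proposition \ref{prop:path}, $|x_1-x_2|\le\ell$ on the window, where $\ell\to0$ as $h\to0$ for fixed $R$. The mollification of $G$ at scale $\sqrt\ell$ is within $C\sqrt\ell\,\Gamma$ of $G$ in $L^1$, and its Lipschitz constant is at most $C\Gamma/\sqrt\ell$. Since the Jacobians are bounded, $\int\!\int_{t-\tau}^t|G_1-G_2|\,\dd s\,\dd x\le C_R\sqrt\ell$. Hence $|\Omega_1|\le C_R\sqrt\ell/\eta$.

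Let $\Omega_2$ be the set where $r_1<\eta$ for more than half of the window. At each time, the set $\{\rho<\eta\}$ has mass at most $\eta$. By conservation of mass, $\int_{\Omega_2}\rho(t)\le2\eta$.

\emph{Growth of the backward volume.} Let $x\in\Omega\setminus(\Omega_1\cup\Omega_2)$ and $g=\theta(r_1)-\theta(r_2)$. Then $g(t)\ge2\mu(r_1(t)-r_2(t))/r_1(t)\ge2\sigma$, and \eqref{eq:basic} gives
\[
g(s)=g(t)+\int_s^t(G_1-G_2)+\int_s^t(P_1-P_2).
\]
As long as $g>0$ we have $P_1>P_2$. So $g\ge\sigma$ on the whole window. On the other hand, $g\le\nu(2R)\log(r_1/r_2)$. It follows that
\[
P_1-P_2\ge P_1(1-r_2/r_1)\ge c\,\eta R^{-1-\beta}P_1,
\]
with $c>0$ depending only on the coefficients. Since $x\notin\Omega_2$,
\[
g(t-\tau)-g(t)\ge c\,\eta^{1+\gamma}R^{3\beta-1}-\sigma.
\]
The Jacobian at $x+y$ of the backward flow from time $t$ to time $t-\tau$ is $j=r_2(t)/r_2(t-\tau)$. Using $r_1(t)>\eta$ and $\rho\le2R$, we find
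\begin{align*}
2\mu\log j&\ge\theta(r_2(t))-\theta(r_2(t-\tau))-CR^\beta\\
&=\theta(r_1(t))-\theta(r_1(t-\tau))+g(t-\tau)-g(t)-CR^\beta\\
&\ge c\,\eta^{1+\gamma}R^{3\beta-1}+\theta(\eta)-CR^\beta.
\end{align*}
Since $3\beta-1>\beta$, we have $j\ge\e^R$ once $R$ is large. But $\int j\,\dd x=1$, so $|\Omega\setminus(\Omega_1\cup\Omega_2)|\le\e^{-R}$. Finally, as $\rho(t)$ and its translate have the same mass,
\[
\|\rho(t,\cdot+y)-\rho(t)\|_1\le2\eta+2\int_\Omega\rho(t)\le6\eta+4R\,\e^{-R}+4R|\Omega_1|.
\]
We choose first $R$ and then $h$ so that each of the last two terms is at most $\eta$.
\end{proof}

\subsection{Tightness of time-averaged measures}
Fix $(U_0,f_0)\in\XX_M\times\HH$ and define
\[
\pi_T=\frac1T\int_0^T\Prb\big((U(t),f(t))\in\cdot\,\big)\,\dd t,\qquad T\ge1.
\]

\begin{proposition}\label{prop:tight}
For every $\zeta>0$ there are $M_\zeta$ and a compact set $\mathcal K\subset\XX_{M_\zeta}\times\HH$ such that $\pi_T(\mathcal K)\ge1-3\zeta$ for all $T\ge1$.
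\end{proposition}

\begin{proof}
The laws of $f(t)$ are continuous in $t$ and converge as $t\to\infty$. So there is a compact set $\mathcal K'\subset\HH$ to which all of them give mass at least $1-\zeta$.

By \eqref{eq:Z}, we can fix $Z$ with $\Prb(Z_t>Z)\le\zeta$ for all $t$. There is $M_\zeta$ such that $U(t)\in\XX_{M_\zeta}$ whenever $Z_t\le Z$. Indeed, this follows from \eqref{eq:absorb} if $t\ge t_*(M,Z)$, and from Theorem \ref{thm:wp} otherwise.

For $i\ge2$, let $h_i$ and $t_i^*$ be given by \eqref{eq:modulus} with $\eta=1/i$. Translations are continuous in $L^1$. By dominated convergence we can therefore decrease $h_i$ so that
\[
\int_0^{t_i^*}\Prb\big(\mathfrak m(\rho(t),h_i)>8/i\big)\,\dd t\le2^{-i}\zeta.
\]
Let
\[
\mathcal K=\{U\in\XX_{M_\zeta}:\mathfrak m(\rho,h_i)\le8/i\ \ \forall i\ge2\}\times\mathcal K'.
\]
Then $\pi_T(\mathcal K)\ge1-3\zeta$. On $\mathcal K$, the densities are precompact in $L^1$ by the Kolmogorov-Riesz theorem, and hence in $L^4$. The velocities that attain $[U]$ are precompact in $L^4$ by Rellich's theorem. As $\mathcal K$ is closed, it is compact.
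\end{proof}

Tightness implies relative compactness in any metric space \cite{Bil}. So every sequence $T\to\infty$ has a subsequence $T_n$ along which $\pi_{T_n}$ converges weakly to a probability measure $\pi$ on $\ZZ$.

\subsection{Invariance of the limit measure}
The next lemma and its use follow \cite{CGT}.

\begin{lemma}\label{lem:ext}
For every $\varphi\in\GG$ we have $\int\varphi\,\dd\pi_{T_n}\to\int\varphi\,\dd\pi$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be as in Proposition \ref{prop:tight}. The Portmanteau theorem gives $\pi(\mathcal K)\ge1-3\zeta$. The restriction of $\varphi$ to $\mathcal K$ is continuous. By Tietze's theorem it extends to some $\tilde\varphi\in C_b(\ZZ)$ with $\sup|\tilde\varphi|\le\sup|\varphi|$. Weak convergence applies to $\tilde\varphi$, and so
\[
\limsup_{n\to\infty}\left|\int\varphi\,\dd\pi_{T_n}-\int\varphi\,\dd\pi\right|\le12\zeta\sup|\varphi|.
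\]
It remains to let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi\in C_b(\ZZ)$ and $t>0$. The semigroup property gives
\[
\left|\int\Ma_t\varphi\,\dd\pi_T-\int\varphi\,\dd\pi_T\right|\le\frac{2t}{T}\sup|\varphi|.
\]
By Lemma \ref{lem:G}, $\Ma_t\varphi\in\GG$. Lemma \ref{lem:ext} then lets us pass to the limit along $T_n$, and we obtain $\int\Ma_t\varphi\,\dd\pi=\int\varphi\,\dd\pi$. Thus $\pi$ is invariant.

Now let $\pi$ be any invariant probability measure, and let $(U_0,f_0)$ have law $\pi$ and be independent of the noise. The law of $f_0$ is then the stationary Gaussian law, so \eqref{eq:Z} holds. Take a finite random $M$ with $U_0\in\XX_M$. The probability $p_t$ that $t<t_*(M,Z_t)$ tends to zero as $t\to\infty$. By stationarity and \eqref{eq:absorb}, for every $n$ and every $t\ge1$,
\begin{align*}
\int\min\{n,\|\rho\|_\infty^r\}\,\dd\pi&=\E\min\{n,\|\rho(t)\|_\infty^r\}\le\E(2R_{Z_t})^r+np_t,\\
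\int\min\{n,[U]^2\}\,\dd\pi&=\E\int_{t-1}^t\min\{n,[U(s)]^2\}\,\dd s\le\E R_{Z_t}^\beta+np_t.
\end{align*}
The expectations on the right are bounded uniformly in $t$ by \eqref{eq:Z}. Letting first $t\to\infty$ and then $n\to\infty$, we obtain \eqref{eq:moments}.
\end{proof}

\end{document}
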